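\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\X}{\mathbb{X}}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\bin}{bin}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]
\noindent\textbf{Proof:}}{$\Box$\par\end{trivlist}}

\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\title{On Zipf's Law for the Words \\ of Shortest Grammar-Based Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the rank-frequency law of words from the requirement that a text be written in the shortest way, the words being the nonterminals of a minimal grammar. Firstly, let the words be named by a fixed universal code for integers. We prove Zipf's law with exponent one for every stationary ergodic source of positive entropy rate: almost surely, the $r$-th most frequent word in a text of length $n$ is used $n^{1-o(1)}/r$ times, uniformly in $r\le n^{1-\epsilon}$. Secondly, let the names be fitted to the text, for a prefix-free dictionary. Then a memoryless source has a bounded expected vocabulary, whereas a finite-energy source that describes $n^\beta$ facts has, for infinitely many $n$, a Zipf-Mandelbrot tail with exponent at most $1/\beta$. For a class of sources that contains the Santa Fe process, we obtain the two-sided law with exponent $1/\beta$, up to logarithmic factors, and we show that almost all cuts made by the code are true word boundaries.
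\end{abstract}

\section{Introduction}
\label{secIntro}

\begin{quotation}
``[...] mathematicians do not have a fully satisfactory and convincing explanation for how the [Zipf] law comes about and why it is universal.''
\begin{flushright}
T. Tao, as quoted by Manin \cite{Manin}
\end{flushright}
\end{quotation}

Our purpose is to prove that the words of a shortest description obey Zipf's law and to find what determines its exponent. No list of words is given in advance. A word is any string that the shortest description chooses to name.

Zipf's law states that the $r$-th most frequent word has a frequency proportional to $1/r$, and Zipf ascribed this to a principle of least effort \cite{Zipf}. The Zipf-Mandelbrot law replaces $1/r$ with $r^{-1/\beta}$, where $\beta\in(0,1)$. The classical derivations presuppose the words. They either postulate a mechanism that emits them \cite{Miller,Simon} or optimize the probabilities or codewords of a given inventory \cite{Mandelbrot,Ferrer}.

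D\k{e}bowski \cite{D11} proposed to identify words with the nonterminals of the shortest grammar-based encoding and to explain their distribution by the content of the text. His theorem about facts and words says, roughly, that a text which describes $n^\beta$ independent facts contains at least $n^\beta/\log n$ different words. This is a bound for the number of words, and the law of their frequencies has remained to be derived. We will establish two propositions, which read informally as follows.
\begin{itemize}
\item[(Z)] If words have fixed, asymptotically optimal names, then the shortest description of any text of positive entropy rate uses its $r$-th word about $n/r$ times.
\item[(M)] If the names are fitted to the text, then describing $n^\beta$ facts forces a tail at least as heavy as that of $r^{-1/\beta}$, and $r^{-1/\beta}$ is the actual law for the Santa Fe process.
\end{itemize}

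The alphabet is $\X=\{0,\dots,D-1\}$ with $D\ge2$, the empty string is $\lambda$, and logarithms are binary. For a stationary process we write $H(n)$ for the entropy of $X_{1:n}$ and $h=\lim_n H(n)/n$. Symbols $c$ and $C$ denote positive constants that may change between occurrences, and $\tO(\cdot)$ hides a factor $(\log n)^C$. Ties between shortest descriptions are broken by any fixed rule.

\medskip
\textbf{Words with fixed names:} A \emph{grammar} consists of secondary rules $A_k\to\alpha_k$, $1\le k\le V$, and a primary rule $\alpha$, cf.\ \cite{KiefferYang}. The string $\alpha_k$ consists of letters and of nonterminals $A_j$ with $j<k$, whereas $\alpha$ may use all of them. Expanding $\alpha$ yields the text. Let $\mathcal G$ be the class of all grammars and $\mathcal F$ the class of \emph{flat} ones, in which all $\alpha_k\in\X^+$.

Let $B_S$ be a prefix-free binary code for nonnegative integers, with nondecreasing lengths, such that
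\begin{align}
\label{Names}
\lim_{m\to\infty}\abs{B_S(m)}/\log m=1 .
\end{align}
The Elias delta code \cite{Elias} is an example. A grammar is written symbol by symbol: a letter $x$ as $B_S(x)$ and $A_k$ as $B_S(D+1+k)$, with $B_S(D)$ between rules and $B_S(D+1)$ at the end. A grammar is \emph{minimal} in a class if no grammar of that class for the same text has a shorter encoding. Minimal grammars in $\mathcal F$ are exactly the admissibly minimal flat grammars of \cite{D11}. For $\mathcal G$ we use the absolute numbering of \cite{D22} in place of the relative numbering of \cite{D11}.

The \emph{frequency} of $A_k$ is the number of its occurrences in the derivation tree of the text. Let $f_n(r)$ be the $r$-th largest frequency in the minimal grammar of $X_{1:n}$, with $f_n(r)=0$ for $r>V$. Proposition (Z) takes this form:

\begin{theorem}
\label{theoZipf}
Let $(X_i)_{i\in\mathbb Z}$ be a stationary ergodic process over $\X$ with $h>0$. Consider minimal grammars in $\mathcal G$ or in $\mathcal F$. Almost surely, for every $\epsilon>0$ and all sufficiently large $n$,
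\begin{align}
\frac{n^{1-\epsilon}}{r}\le f_n(r)\le\frac nr
\qquad\text{for all } 1\le r\le n^{1-\epsilon}.
\end{align}
\end{theorem}

Thus the plot of $\log f_n(r)$ against $\log r$, rescaled by $\log n$, converges to the line of slope $-1$. By ergodic decomposition, this also holds for every stationary finite-energy process (defined below), since almost all its ergodic components have a positive entropy rate \cite{D11}.

The exponent comes from (\ref{Names}), the condition that makes these codes universal in \cite{D11}. The content of the theorem is that no source can keep the optimum from using the names of every length at their full capacity. Attaining the entropy rate does not imply this. For a fair coin, the grammar that names all blocks of length $\lfloor\frac12\log n\rfloor$ attains the entropy rate, yet its words have nearly equal frequencies.

\medskip
\textbf{Words with fitted names:} In Theorem \ref{theoZipf}, coin tosses give the same plot as a meaningful text. To see the facts, we encode the primary rule with the empirical word probabilities, as is done in unsupervised word segmentation \cite{DeMarcken,Brent}.

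A \emph{segmentation} of $x\in\X^n$, $n\ge2$, is a factorization $x=uy_1\dots y_Nv$, where $u,v\in\X^*$, $N\ge0$, and the \emph{dictionary} $\mathcal W=\{y_1,\dots,y_N\}\subset\X^+$ is prefix-free. The $y_i$ are \emph{tokens} and the positions $\abs{uy_1\dots y_i}$, $0\le i\le N$, are \emph{cuts}. Let $N_w$ be the number of tokens equal to $w$. For the \emph{model} $\theta=(u,v,(N_w)_{w\in\mathcal W})$ we put
\begin{align}
\pi(\theta)&:=\kappa\Big(\log n+\abs u+\abs v+\sum_{w\in\mathcal W}(\abs w+\log n)\Big),
\\
e(\theta)&:=\sum_{w\in\mathcal W}N_w\log\frac N{N_w},
\end{align}
where $\kappa\ge24\lceil\log D\rceil$ is fixed. A segmentation is \emph{optimal} if it minimizes $\pi+e$. For the optimal segmentation of $X_{1:n}$, let $V_n=\card\mathcal W$, let $g_n(r)$ be the $r$-th largest count $N_w$ (zero for $r>V_n$), and let
\begin{align}
T_n(r):=\sum_{s>r}g_n(s).
\end{align}
No power law is built into this code.

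\medskip
\textbf{Texts and facts:} We recall the model of \cite{D11}. A process has \emph{finite energy} if the probability of any string $u$, given any finite preceding block, is at most $C2^{-c\abs u}$. It is \emph{strongly nonergodic} if there are independent fair bits $Z_k$, called facts, and functions $s_k$ such that $P(s_k(X_{t+1:t+n})=Z_k)\to1$ as $n\to\infty$, for all $t$ and $k$. For $\delta\in(\frac12,1)$, the set of facts described by $X_{1:n}$ is
$U_\delta(n):=\{k:P(s_k(X_{1:n})=Z_k)\ge\delta\}$.
By \cite[Theorem 8]{D11}, a stationary strongly nonergodic process over $\X$ satisfies $H(n)-hn\ge c\card U_\delta(n)$. Hence the assumption $\liminf_n n^{-\beta}\card U_\delta(n)>0$ of \cite{D11} implies Hilberg's condition \cite{Hilberg}
\begin{align}
\label{Hilberg}
\liminf_{n\to\infty}\frac{H(n)-hn}{n^\beta}>0 .
\end{align}

\begin{theorem}
\label{theoFacts}
Let a stationary finite-energy process over $\X$ satisfy (\ref{Hilberg}) for some $\beta\in(0,1)$. Then, for infinitely many $n$,
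\begin{align}
\label{FactsTail}
\E T_n(r)\ge\frac{c\,n\,r^{1-1/\beta}}{(\log n)^{2+2/\beta}}
\qquad\text{for all } 1\le r\le\frac{n^\beta}{(\log n)^5}.
\end{align}
In contrast, $\E V_n$ is bounded for every IID process over $\X$.
\end{theorem}

Apart from the logarithm, the right-hand side of (\ref{FactsTail}) is the tail of the law $nr^{-1/\beta}$. For a two-sided result, we consider texts that are really made of words.

Let $\{w_1,w_2,\dots\}\subset\X^+$ be prefix-free, and let $W_1,W_2,\dots$ be IID with $P(W_i=w_k)=p_k$. These are the \emph{true words}. A \emph{phase} is a proper prefix $a$ of some $w_k$, possibly empty. Let $P_a$ be the conditional law of the letters of $W_1W_2\dots$ that follow $a$, given that $W_1$ begins with $a$. For two laws of infinite sequences, let $d_M$ be the total variation distance between the laws of their first $M$ letters.

\begin{definition}
\label{defZipfian}
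A sequence $X_1X_2\dots=W_0W_1W_2\dots$, where $W_0$ is a fixed string, is a \emph{Zipfian text} with parameter $\beta\in(0,1)$ if:
\begin{itemize}
\item[(a)] $ck^{-1/\beta}\le p_k\le Ck^{-1/\beta}$ and $\abs{w_k}\le C\log(k+1)$ for all $k$;
\item[(b)] $d_M(P_a,P_\lambda)\ge1/M$ for every nonempty phase $a$ and all $M\ge(1+\abs a)^C$;
\item[(c)] there are two sets $S_1,S_2$ of true words, each with $\sum_{w_k\in S_i}p_k^\beta>1$, such that $P_a\ne P_{a'}$ whenever $a$ and $a'$ are nonempty proper prefixes of words from $S_1$ and $S_2$ respectively.
\end{itemize}
\end{definition}

Condition (b) says that the inside of a word can be told from its boundary. Condition (c) excludes, for instance, a first letter common to all words, which could as well be attached to the preceding word. No separator between words is assumed.

\begin{theorem}
\label{theoLexical}
For a Zipfian text with parameter $\beta$ there is a constant $C$ such that, almost surely, for all sufficiently large $n$:
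\begin{itemize}
\item[(i)] all but $n^\beta(\log n)^C$ cuts of the optimal segmentation of $X_{1:n}$ are boundaries of true words;
\item[(ii)] for all $1\le r\le n^\beta(\log n)^{-C}$,
\begin{align}
\frac{n\,r^{-1/\beta}}{(\log n)^C}\le g_n(r)\le n\,r^{-1/\beta}(\log n)^C;
\end{align}
\item[(iii)] $n^\beta(\log n)^{-C}\le V_n\le n^\beta(\log n)^C$.
\end{itemize}
\end{theorem}

Subsection \ref{ssecExample} shows that the Santa Fe process of \cite{D11} is a Zipfian text given its facts. So the exponent in Theorem \ref{theoFacts} is the true one for the standard model of a text that describes $n^\beta$ facts.

The closest antecedents of Theorem \ref{theoZipf} are due to Veldhuizen \cite{Veldhuizen} and D\k{e}bowski \cite{D22}. Veldhuizen bounded the reuse rates of software library components from above by a Zipf-like curve. He argued from a postulated principle of entropy maximization that optimal libraries approach this curve. D\k{e}bowski applied the harmonic upper bound to minimal grammars and showed that their vocabulary grows at least like a power of $n$ whenever $h>0$. To our knowledge, the matching lower bound at all ranks has not been proved before, even for a fair coin. Manin \cite{Manin} obtains exponent one by postulating that words are ranked by Kolmogorov complexity and drawn from Levin's distribution. Source-independent scaling has also been reported for the greedy byte-pair encoding \cite{AvalosCan}.

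As for Theorems \ref{theoFacts} and \ref{theoLexical}, later versions of the theorem about facts and words count substrings of a fixed length \cite{D18} or states of an automaton \cite{D21}, the latter with a matching upper bound for a class of examples. They do not address frequencies or boundaries. The article \cite{D25} goes in the opposite direction, from Zipf's law to Hilberg's condition and on to scaling laws. We borrow from it the idea that (\ref{Hilberg}) limits the performance of small models. From Barron and Cover \cite{BarronCover} we borrow the inflated model cost and the use of Hellinger affinity.

The results have limits. Theorem \ref{theoZipf} gives no rate of convergence, and Theorem \ref{theoFacts} is one-sided and holds along a subsequence. Theorem \ref{theoLexical} is proved for prefix-free dictionaries only. It also applies when the true words are fixed rather than random, so a Zipfian tail alone does not certify the presence of facts.

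Section \ref{secMain} deduces the three theorems from results proved later. Section \ref{secFixed} treats fixed names by means of an exchange argument. Section \ref{secFitted} treats fitted names and ends with the example. Appendices \ref{appCover} and \ref{appTypical} collect the probabilistic estimates.

\section{The proof of Theorems \ref{theoZipf}--\ref{theoLexical}}
\label{secMain}

We begin with Theorem \ref{theoZipf}. By Lemma \ref{lemMinimal}, the frequencies sum to less than $n$, so $f_n(r)\le n/r$. Fix $\epsilon\in(0,\frac14)$. By Theorem \ref{theoExchange}, for each $\gamma\in[\epsilon,1-2\epsilon]$, almost surely and for all large $n$, some integer $\rho$ satisfies
\begin{align}
\label{Rho}
n^{\gamma-\epsilon}\le\rho\le n^{\gamma+\epsilon},
\qquad
f_n(\rho)\ge n^{1-\epsilon}/\rho .
\end{align}
Given $r\le n^{1-4\epsilon}$, let $\gamma$ be the least positive multiple of $\epsilon$ with $n^{\gamma-\epsilon}\ge r$. Then $\gamma\le1-2\epsilon$ and $n^\gamma\le rn^{2\epsilon}$. Hence
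\[
f_n(r)\ge f_n(\rho)\ge n^{1-\gamma-2\epsilon}\ge n^{1-4\epsilon}/r .
\]
Only finitely many $\gamma$ are involved, and $\epsilon$ may range over the rationals. This proves Theorem \ref{theoZipf}.

Next, let $R(n):=\E(\pi+e)-hn$ be the redundancy of the optimal segmentation. Theorem \ref{theoRedundancy} states that every stationary process satisfies
\begin{align}
\label{Penalty}
0<\E\pi\le\tfrac43R(n),\qquad R(n)=o(n).
\end{align}
Under finite energy, for powers of two $m\le n$ with $n\ge4$, and all $r\ge1$, it also gives
\begin{align}
\label{Halves}
2R(n/2)-R(n)&\le C_1(1+\E V_n)\log n,
\\
\label{Blocks}
\frac nm\big(H(m)-hm\big)&\le C_2\Big[R(n)\log n+\Big(\E T_n(r)+\frac{rn}m\Big)(\log n)^2\Big].
\end{align}

Suppose that the right-hand side of (\ref{Halves}) were at most $R(n)/j^2$ for all large $n=2^j$. Then $R(2^{j-1})/2^{j-1}\le(1+j^{-2})R(2^j)/2^j$. Since $\prod_j(1+j^{-2})<\infty$, the ratio $R(2^j)/2^j$ would stay away from zero, contrary to (\ref{Penalty}). As $V_n\le r+T_n(r)$, infinitely many powers of two $n$ therefore satisfy
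\begin{align}
\label{Self}
R(n)\le C\big(r+\E T_n(r)\big)(\log n)^3\qquad\text{for all }r\ge1 .
\end{align}
By (\ref{Hilberg}), $H(m)-hm\ge c_1m^\beta$ for large $m$. Take a large $n$ satisfying (\ref{Self}) and $r\le n^\beta(\log n)^{-5}$. Let $m$ be the least power of two with $c_1m^\beta\ge2C_2r(\log n)^2$, so that $m\le n$. Then (\ref{Blocks}) and (\ref{Self}) yield $nm^{\beta-1}\le C(r+\E T_n(r))(\log n)^4$. Consequently,
\[
r+\E T_n(r)\ge c\,n\,r^{1-1/\beta}(\log n)^{-2-2/\beta}.
\]
The term $r\le nr^{1-1/\beta}(\log n)^{-5/\beta}$ is negligible, and (\ref{FactsTail}) follows. For an IID process, segmenting into single letters gives $R(n)=O(\log n)$. Since $\pi\ge V_n\log n$, inequality (\ref{Penalty}) bounds $\E V_n$. This proves Theorem \ref{theoFacts}.

Finally, consider a Zipfian text. Theorem \ref{theoCuts} gives claim (i) of Theorem \ref{theoLexical} and the bound $V_n\le\pi=O(n^\beta\log n)$. Theorem \ref{theoTails} gives
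\begin{align}
\label{Tails}
nr^{1-1/\beta}(\log n)^{-C}\le T_n(r)\le nr^{1-1/\beta}(\log n)^C
\end{align}
for $1\le r\le n^\beta(\log n)^{-C}$. The upper bound in (ii) follows from $g_n(1)\le n$ and $g_n(r)\le2T_n(\lfloor r/2\rfloor)/r$ for $r\ge2$. For the lower bound, take $r'=\lceil r(\log n)^{C'}\rceil$ with $C'$ so large that (\ref{Tails}) implies $T_n(r')\le T_n(r)/2$. Then $r'g_n(r)\ge T_n(r)-T_n(r')\ge T_n(r)/2$. After enlarging $C$ we obtain (ii), and with it the lower bound in (iii).

\section{Codes with fixed names}
\label{secFixed}

We will show that if the names of some length are underused, then they can be vacated cheaply and given to better words. In this section, a \emph{token} is an occurrence of a symbol in the primary rule. For a symbol $y$, let $\abs y$ be the length of its expansion, and let its \emph{cost} $\ell(y)$ be the length of its codeword. Put $\ell_0:=\abs{B_S(D)}$. Kraft's inequality and monotonicity give $\ell(A_k)\ge\log k$.

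\subsection{Minimal grammars}

\begin{lemma}
\label{lemMinimal}
Consider a grammar for $x\in\X^n$ that is minimal in $\mathcal G$ or $\mathcal F$.
\begin{itemize}
\item[(i)] Each $A_k$ occurs at least twice on right-hand sides, and $\alpha_k$ has at least two symbols.
\item[(ii)] Each token $y$ satisfies $\ell(y)\le\ell_0\abs y$.
\item[(iii)] The frequencies sum to less than $n$, and $V<n$.
\end{itemize}
\end{lemma}
\begin{proof}
If (i) fails for $A_k$, substitute $\alpha_k$ for its occurrences, delete its rule, and decrease the larger numbers by one. This preserves the class and shortens the encoding. If (ii) fails, replace the token with its expansion. By (i), every $A_k$ appears in the derivation tree, and every node labeled with it has at least two children. The tree has $n$ leaves, which gives (iii).
\end{proof}

We allow temporary gaps in the numbering of nonterminals. Closing the gaps never lengthens a codeword.

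\begin{lemma}
\label{lemVacate}
Suppose that, in a grammar as above, fewer than $\rho\le n$ nonterminals have frequency at least $\phi$. Then the nonterminals can be renumbered so that $\rho$ of the numbers $1,\dots,2\rho$ are unused, every secondary rule still refers to smaller numbers only, and the encoding grows by $O(\rho\phi\log n)$ bits.
\end{lemma}
\begin{proof}
Let $o(A)$ be the number of occurrences of $A$ on right-hand sides. Call $A'$ an \emph{ancestor} of $A$ if $A'=A$ or $A$ appears in the derivation from $A'$. We claim that
\begin{align}
\label{Ancestors}
\sum_{A'\text{ an ancestor of }A}o(A')\le2\cdot(\text{frequency of }A).
\end{align}
Form an acyclic multigraph on the start symbol and the ancestors of $A$. It has one edge for each occurrence of an ancestor, directed from the owner of the rule to that ancestor. The frequency of $A$ is the number of paths from the start symbol to $A$. Mark one incoming edge at each ancestor. For every unmarked edge, follow marked edges from the start symbol to its tail, traverse it, and continue to $A$ in any way. These paths differ in their first unmarked edge. So the frequency is at least $\sum(o(A')-1)$, and (\ref{Ancestors}) follows from $o(A')\ge2$.

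Now choose $\rho$ of the numbers $1,\dots,2\rho$ that are unused or belong to nonterminals of frequency below $\phi$. Give these nonterminals and all their ancestors consecutive new numbers above $\max\{V,2\rho\}$, keeping their order. A rule that was not moved mentions no moved nonterminal, so the numbering is valid. By (\ref{Ancestors}), at most $2\rho\phi$ codewords change, and each has $O(\log n)$ bits.
\end{proof}

\subsection{The cost of the primary rule}

From now on, the process is as in Theorem \ref{theoZipf}, the grammar is minimal for $X_{1:n}$, and $t:=\log n$.

\begin{lemma}
\label{lemPrimary}
Almost surely:
\begin{itemize}
\item[(i)] for each $\eta>0$, the tokens longer than $(1+\eta)t/h$ cover $o(n)$ letters;
\item[(ii)] the total cost of the tokens is at least $hn-o(n)$.
\end{itemize}
\end{lemma}
\begin{proof}
Call the tokens in (i) \emph{long}. By Lemma \ref{lemMinimal}(i), the expansion of a long token has a disjoint copy elsewhere in the text. Let $J$ be the union of the long tokens that have a copy to their left. There are at most $h\abs J/((1+\eta)t)$ of them. Given their positions and the letters outside $J$, they can be restored from left to right with one pointer of $\lceil t\rceil$ bits each. Lemma \ref{lemCover} gives $h\abs J/(1+\eta)\ge h\abs J-o(n)$, so $\abs J=o(n)$. Copies to the right are treated symmetrically.

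For (ii), let $\eta<\frac12$. Call a token that is not long \emph{dear} if it is some $A_k$ with $k>n^{1-\eta}$, and \emph{cheap} otherwise. A dear token $y$ satisfies
\[
\ell(y)\ge(1-\eta)t\ge(1-2\eta)h\abs y .
\]
The total cost is at most $\ell_0n$, so there are $O(n/t)$ dear or long tokens. Thus the union $J$ of the cheap tokens consists of $o(n)$ intervals. The letters on $J$ can be restored from the codewords of the cheap tokens and a table of their expansions, which takes $O(n^{1-\eta}t)$ bits. By Lemma \ref{lemCover}, the cheap tokens cost at least $h\abs J-o(n)$. Together with (i), this bounds the total cost from below by $(1-2\eta)hn-o(n)$. Now let $\eta\to0$.
\end{proof}

\subsection{The exchange}

\begin{theorem}
\label{theoExchange}
Let $\epsilon\in(0,\frac14)$ and $\gamma\in[\epsilon,1-2\epsilon]$. Almost surely, for all large $n$, some integer $\rho$ satisfies (\ref{Rho}).
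\end{theorem}
\begin{proof}
Put
\[
q:=\lceil2/\epsilon\rceil,\qquad\zeta:=\epsilon/(4q),\qquad\delta:=\zeta\min\{1,h/4\}.
\]
Let $\eta<\gamma/(2h)$ be positive and sufficiently small in terms of these constants, $h$, $D$, and $\ell_0$. Typical strings and regular positions are defined for this $\eta$ in Appendix \ref{appCover}.

\emph{Clauses.} Discard the tokens longer than $2t/h$. In each remaining run of tokens, form \emph{clauses} from left to right, closing a clause as soon as it covers at least $q\gamma t/h$ letters. Discard the unfinished clause at the end of each run. By Lemma \ref{lemPrimary}(i), there are $o(n/t)$ runs and only $o(n)$ letters are discarded. The length $l$ of a clause satisfies
\begin{align}
\label{Clause}
\gamma t\le hl/q\le(\gamma+2/q)t\le2t .
\end{align}
Divide the expansion of each clause into $q$ \emph{pieces} of length $\lfloor l/q\rfloor$ or $\lceil l/q\rceil$. Call a clause \emph{good} if each of its pieces has a regular position among its first $\lceil\eta t\rceil$ positions. There are at most $2\eta^2n$ irregular positions, so at most $2\eta n/t$ pieces fail this test. Hence the clauses that are not good cover at most $4q\eta n/h$ letters.

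By Lemmas \ref{lemMinimal}(ii) and \ref{lemPrimary}(ii), for small $\eta$ the good clauses cost at least $(h-\delta/2)n$ in total. Those that cost less than $h-\delta$ per letter contribute at most $(h-\delta)n$. Each clause costs $O(t)$, and there are $O(t)$ possible lengths. We conclude that, for some $l$, there is a family $\mathcal C$ of at least $cn/t^2$ good clauses of length $l$, each of cost at least
\begin{align}
\label{Old}
(h-\delta)l\ge hl-q\zeta t/2 .
\end{align}

\emph{New words.} Let $S$ be the set of strings that occur as pieces in $\mathcal C$. Each consists of fewer than $\eta t$ arbitrary letters followed by a typical string. For small $\eta$ and large $n$, this gives
\[
\card S\le2\lceil\eta t\rceil D^{\eta t}\,2^{(h+\eta)(l/q+1)}\le2^{hl/q+\delta t}.
\]
Put $\rho:=\lfloor2^{hl/q-\zeta t}\rfloor$. By (\ref{Clause}), $n^{\gamma-\epsilon}\le\rho\le n^{\gamma+\epsilon}$. A uniformly random subset of $S$ with $\min\{\rho,\card S\}$ elements contains all pieces of a given clause with probability at least
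\[
\min\Big\{1,\Big(\frac{\rho}{2\card S}\Big)^q\Big\}\ge4^{-q}n^{-2q\zeta}=4^{-q}n^{-\epsilon/2}.
\]
So there is a set $S'$ of at most $\rho$ strings that contains all pieces of at least $cn^{1-\epsilon/2}/t^2$ clauses from $\mathcal C$.

\emph{A shorter grammar.} Suppose that $f_n(\rho)<\phi:=n^{1-\epsilon}/\rho$. Use Lemma \ref{lemVacate} to free $\rho$ numbers not exceeding $2\rho$, and assign them to new flat rules for the strings in $S'$. Replace every clause of $\mathcal C$ whose pieces all lie in $S'$ with the corresponding $q$ new nonterminals. Then delete unused rules and close the gaps. The resulting grammar produces the same text and lies in the same class.

By (\ref{Names}), a replaced clause now costs at most
\[
q\log\rho+o(t)\le hl-q\zeta t+o(t).
\]
Comparing with (\ref{Old}), we save at least one bit on each such clause, hence at least $cn^{1-\epsilon/2}/t^2$ bits in total. The renumbering and the new rules add $O(\rho\phi t+\rho t)=O(n^{1-\epsilon}t)$ bits. For large $n$ this contradicts minimality.
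\end{proof}

\section{Codes with fitted names}
\label{secFitted}

Given $n$, a model can be specified by the numbers $\abs u$, $\abs v$, $\card\mathcal W$, $\abs w$, $N_w$, using at most $2\log n$ bits each, and by the letters of $u$, $v$, and the words. By the choice of $\kappa$, this prefix-free description has at most $\pi(\theta)/4$ bits. For a fixed model, the numbers $2^{-e}=\prod_iN_{y_i}/N$ sum to at most one over the token sequences. Hence
\begin{align}
\label{Kraft}
\sum_\theta2^{-\pi(\theta)/4}\le1,
\qquad
\sum_{x\in\X^n}\ \sum_{\text{segmentations of }x}2^{-\pi/4-e}\le1 .
\end{align}
Let $\mathbf L$ be the length of the longest string that occurs at least twice in $X_{1:n}$. A dictionary word with $N_w\ge2$ will be called \emph{repeated}. Its length is at most $\mathbf L$.

\subsection{Bounds for the redundancy}

\begin{theorem}
\label{theoRedundancy}
Every stationary process over $\X$ satisfies (\ref{Penalty}). If it has finite energy, it also satisfies (\ref{Halves}) and (\ref{Blocks}).
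\end{theorem}
\begin{proof}
By (\ref{Kraft}), $\E(\pi/4+e)\ge H(n)\ge hn$, which gives $\E\pi\le\frac43R(n)$. Segmenting into blocks of a fixed length $k$ gives $\E(\pi+e)\le nH(k)/k+O(\log n)$. Letting $k$ grow, we obtain $R(n)=o(n)$.

Under finite energy, $P(\mathbf L\ge k)\le Cn^22^{-ck}$ \cite[proof of Lemma 2]{D11}. Therefore
\begin{align}
\label{Repeat}
\E(\mathbf LY)\le C(1+\E Y)\log n\qquad\text{whenever }0\le Y\le n .
\end{align}

To prove (\ref{Halves}), restrict the optimal segmentation to the two halves of the text. If the midpoint lies inside a token, its two parts become the final string $v$ of the left half and the initial string $u$ of the right half. The new dictionaries are subsets of $\mathcal W$, and the two new values of $e$ sum to at most the old one. Only repeated words can be paid for more than once. Hence the two values of $\pi$ sum to at most
\[
\pi+\kappa\log n+2\kappa V_n(\mathbf L+\log n).
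\]
Taking expectations and using (\ref{Repeat}), we get (\ref{Halves}).

To prove (\ref{Blocks}), consider the following descriptions of a string of length $m$. First we list at most $r$ words $w$ with positive integers $N_w$, and an integer $N$ with $\sum_wN_w\le N\le n$. This takes $O(\log n+\sum_w(\abs w+\log n))$ bits in a prefix-free code. Then we factor the string into listed words and single letters. A listed word is charged $-\log[(1-1/n)N_w/N]$ and a single letter is charged $\log(nD)$. The total charges satisfy Kraft's inequality, so the least charge for a block of the process has expectation at least $H(m)$.

Apply this to the $n/m$ consecutive blocks of $X_{1:n}$. In each, list the $r$ most frequent repeated words of the optimal segmentation, or all of them if there are fewer. The listed tokens that lie inside blocks are charged at most $e+2$ in total. The remaining letters belong to $u$, $v$, words used once, unlisted repeated words, or listed tokens that cross the end of a block. Their number is at most $\pi+\mathbf LT_n(r)+\mathbf Ln/m$. Thus
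\[
\frac nmH(m)\le\E e+2+C\,\frac{rn}m\,\E(\mathbf L+\log n)+\log(nD)\,\E\Big[\pi+\mathbf LT_n(r)+\frac{\mathbf Ln}m\Big].
\]
Now use $\E e\le hn+R(n)$, (\ref{Penalty}), and (\ref{Repeat}).
\end{proof}

\subsection{The positions of the cuts}

In this and the next subsection we consider a Zipfian text and put $x=X_{1:n}$. All statements hold almost surely for large $n$, and Lemma \ref{lemTypical} is used throughout. The phase at a position $t\ge\abs{W_0}$ is the part of the current true word read up to $t$. The true words form a prefix-free set, so this phase $a$ is determined by $X_{1:t}$, and the conditional law of the future is $P_a$. A cut is \emph{false} unless it lies at the empty phase.

\begin{theorem}
\label{theoCuts}
The optimal segmentation has $\pi=O(n^\beta\log n)$ and $\tO(n^\beta)$ false cuts.
\end{theorem}
\begin{proof}
The segmentation into true words has $\pi=O(n^\beta\log n)$ and $e\le-\log P(x)$. By (\ref{Kraft}) and the Borel-Cantelli lemma, every segmentation satisfies $\pi/4+e\ge-\log P(x)-2\log n$. So the optimal one satisfies
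\begin{align}
\label{Budget}
\pi\le K,\qquad e+\log P(x)\le K,\qquad\text{where }K:=Cn^\beta\log n .
\end{align}
By (\ref{Kraft}), at most $2^{K/4}$ models have $\pi\le K$.

\emph{The future after a cut.} For such a model $\theta$, let $Q$ be the law of an infinite concatenation of IID dictionary words with probabilities $N_w/N$. Let $Q_\theta$ be the law on $\X^n$ of $u$, followed by $n-\abs u-\abs v$ letters drawn from $Q$, followed by $v$. For the optimal model, $Q_\theta(x)\ge2^{-e}$.

All phases occurring in $x$ have length $O(\log n)$. Choose an integer $M=\lceil(\log n)^C\rceil$ so large that condition (b) applies to all of them. Fix a residue $i$ modulo $M$ and split $x$ into blocks at the positions congruent to $i$. Let $\varrho_j=\sum_z\sqrt{P(z|\text{past})\,Q_\theta(z|\text{past})}$ be the Hellinger affinity of the two conditional laws of the $j$-th block. The variable
\[
Y=\sqrt{Q_\theta(x)/P(x)}\Big/\prod_j\varrho_j,
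\]
taken as zero if $Q_\theta(x)=0$, has expectation at most one. By Markov's inequality and a union bound, $\log Y\le K$ for all $\theta$ with $\pi\le K$ and all $i$. For the optimal model, (\ref{Budget}) then gives $-\sum_j\log\varrho_j\le2K$. The squared total variation distance between the two conditional laws is at most $2(1-\varrho_j)\le-2\log\varrho_j$.

The dictionary is prefix-free. So at a cut $t\le n-\abs v-M$, the next $M$ letters are distributed under $Q_\theta$ as the first $M$ letters under $Q$. Writing $a_t$ for the phase at $t$ and summing over $i$, we get
\[
\sum_{\text{cuts }t\,:\ \abs{W_0}\le t\le n-\abs v-M}d_M(P_{a_t},Q)^2\le4MK .
\]
Call a phase $a$ \emph{close} if $d_M(P_a,Q)<1/(2M)$. Apart from $\tO(n^\beta)$ \emph{exceptional} cuts, every cut lies at a close phase. If $\lambda$ is close then, by (b), no other phase occurring in $x$ is close, and the proof is complete.

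\emph{The empty phase is close.} Suppose otherwise. We may take the sets $S_1,S_2$ in (c) finite. For large $n$, the finitely many pairs of phases in (c) satisfy $d_M(P_a,P_{a'})\ge1/M$, so the two members of a pair cannot both be close. Hence for one of the sets, say $S$, no proper prefix of any of its words is close.

Choose $\beta'\in(\beta,1)$ with $\sum_{w_k\in S}p_k^{\beta'}=1$ and put $z=(\log n)^3/n$. Consider the sequences of words from $S$ whose probability first falls below $z$ at the last word. They are the leaves of a complete tree, so the $\beta'$-th powers of their probabilities sum to one. Thus there are at least $z^{-\beta'}$ of them. Each has probability at least $cz$ and length $O(\log n)$, and there are at most $n$ in all. Split the first $cn$ true words into groups of $O(\log n)$ words. A given sequence begins none of the groups with probability at most $\exp(-c(\log n)^2)$. So all these sequences occur in $x$ as consecutive true words.

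Such an occurrence either contains an exceptional cut or lies within $u$, $v$, or a single token. Since $\pi\le K$, only $\tO(n^\beta)$ different strings of length $O(\log n)$ have an occurrence of either kind. Different sequences spell different strings, so $z^{-\beta'}=\tO(n^\beta)$. This contradicts $\beta'>\beta$.
\end{proof}

\subsection{The tail of the word counts}

Theorem \ref{theoCuts} still allows a token to be a long phrase of true words. The next proof rests on the observation that each frequent beginning of a phrase needs its own copy of a large part of the true vocabulary.

\begin{theorem}
\label{theoTails}
The optimal segmentation satisfies (\ref{Tails}).
\end{theorem}
\begin{proof}
Fix a model with $\pi\le K$. Let $\mathcal B$ be the set of proper prefixes of its dictionary words, so that $\card\mathcal B\le K$. Suppose that $W_i$, $i\ge1$, begins just after position $\tau$, where $\abs u\le\tau<n-\abs v$. We say that $W_i$ \emph{follows} $b\in\mathcal B$ if $X_{\abs u+1:\tau}$ is a concatenation of dictionary words followed by $b$. Such a $b$ is unique and depends on $W_1,\dots,W_{i-1}$ only. Let $m_b$ be the number of true words that follow $b$.

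For sets $I_b\subset\mathbb N$, $b\in\mathcal B$, let $\xi$ be the number of $i$ such that $W_i=w_k$ follows some $b$ with $k\notin I_b$. The sum of the conditional probabilities of these events is
\[
\bar\xi=\sum_bm_b\sum_{k\notin I_b}p_k .
\]
We will use the family $I_b=\{k:bw_k\text{ is a prefix of a dictionary word}\}$ and the families $I_b=\{1,\dots,k_b\}$ with $0\le k_b\le n$. Over all models with $\pi\le K$, there are $2^{O(K\log n)}$ such families. By Lemma \ref{lemCount} and a union bound, they all satisfy
\begin{align}
\label{Xi}
\xi\le2\bar\xi+\tO(n^\beta),\qquad\bar\xi\le2\xi+\tO(n^\beta).
\end{align}
In particular, (\ref{Xi}) may be applied to the optimal model, with $k_b$ depending on the text.

\emph{Beginnings of phrases.} Take the first family and put $s_b=1+\card I_b$. At most one true word can start at a given position of a dictionary word, so $\sum_bs_b\le2K$. Every true word counted by $\xi$ has a cut strictly inside it, so $\xi=\tO(n^\beta)$ by Theorem \ref{theoCuts}. At least $s_b$ of the numbers $1,\dots,2s_b$ lie outside $I_b$, so (a) gives $\sum_{k\notin I_b}p_k\ge cs_b^{1-1/\beta}$. Hence $\sum_bm_bs_b^{1-1/\beta}=\tO(n^\beta)$ by (\ref{Xi}). Since
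\[
m^\beta=(ms^{1-1/\beta})^\beta s^{1-\beta}\le ms^{1-1/\beta}+s,
\]
we obtain
\begin{align}
\label{Sigma}
\Sigma:=\sum_{b\in\mathcal B}m_b^\beta=\tO(n^\beta).
\end{align}

\emph{The upper bound.} Let $r\le n^\beta$ and take $k_b=\lfloor rm_b^\beta/\Sigma\rfloor$, so that $\sum_bk_b\le r$. By (a) and (\ref{Sigma}),
\[
\bar\xi\le C\sum_{b:\,m_b>0}m_b\big(rm_b^\beta/\Sigma\big)^{1-1/\beta}=C\,\Sigma^{1/\beta}r^{1-1/\beta}=\tO(nr^{1-1/\beta}).
\]
A token that is not adjacent to a false cut has the form $bW_i$, where $W_i$ follows $b$. Unless $i$ is counted by $\xi$, this token is one of the at most $r$ strings $bw_k$ with $k\le k_b$. Therefore $T_n(r)\le\xi+\tO(n^\beta)$. The upper bound in (\ref{Tails}) follows from (\ref{Xi}), because $n^\beta\le nr^{1-1/\beta}$.

\emph{The lower bound.} Let $L=\lceil C(\log n)^2\rceil$ bound $\mathbf L$. The $r$ most frequent repeated words, or all of them if there are fewer, contain fewer than $s:=rL+1$ different true words as substrings. So at least $s$ of $w_1,\dots,w_{2s}$ are contained in none of them. If $2s\le n^\beta(\log n)^{-2}$, these have at least $cns^{1-1/\beta}$ occurrences in $x$ as true words. Each such occurrence contains a false cut, or lies within $u$, $v$, or a word used once, or lies within a repeated word of rank above $r$. Hence
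\[
cns^{1-1/\beta}\le\tO(n^\beta)+LT_n(r).
\]
For $r\le n^\beta(\log n)^{-C}$ with $C$ large, the term $\tO(n^\beta)$ is at most half of the left-hand side. This gives the lower bound.
\end{proof}

\subsection{An example of a process}
\label{ssecExample}

Let $\X=\{0,1,2\}$, let $1\bin(k)$ be the binary expansion of $k$, and let $Z_k$ be independent fair bits. The Santa Fe process over $\X$ is the stationary concatenation of words
\begin{align}
\label{SantaFe}
w_k=\bin(k)\,Z_k\,2,\qquad p_k\propto k^{-1/\beta},
\end{align}
chosen independently given the facts. It satisfies the assumptions of Theorem \ref{theoFacts} when $\sum_kk^{-1/\beta}>4$ \cite[Theorem 9]{D11}. Given the facts and the remainder $W_0$ of the word that covers the first position, it has the form required in Definition \ref{defZipfian}.

\begin{theorem}
For every $\beta\in(0,1)$ and almost every sequence $(Z_k)$, the words (\ref{SantaFe}) satisfy conditions (a)--(c).
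\end{theorem}
\begin{proof}
Condition (a) is clear. The phases are all binary strings. Index the facts by the strings $\bin(k)$ rather than by $k$. A word begins with $a$ with probability at most $C2^{-\abs a/\beta}$. So, for a binary string $s$, the text under $P_a$ begins with $sZ_{as}2$ with probability at least $c2^{-\abs s/\beta}$. Under $P_{a'}$ this beginning is impossible if $Z_{a's}\ne Z_{as}$.

For $a\ne a'$, the probability that $Z_{as}=Z_{a's}$ for all $s$ of length $j$ equals $2^{-2^j}$, since the facts involved are distinct. Thus almost surely the laws $P_a$ are pairwise different. Condition (c) follows with $S_1$ and $S_2$ being the words that start with $0$ and $1$, for which $\sum p_k^\beta=\infty$.

For (b), take $a'=\lambda$ and $j=\lceil\log(2\abs a)\rceil$. The probability above is then at most $4^{-\abs a}$, which is summable over $a$. By the Borel-Cantelli lemma, $d_{j+2}(P_a,P_\lambda)\ge c\abs a^{-1/\beta}$ for all but finitely many $a$. The remaining nonempty phases have $P_a\ne P_\lambda$. Since $d_M$ is nondecreasing in $M$, condition (b) holds with a large enough $C$.
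\end{proof}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{A covering lemma}
\label{appCover}

Let the process be stationary and ergodic, and let $\eta\in(0,1)$. A string $w$ is \emph{typical} if $P(w)\ge2^{-(h+\eta)\abs w}$. There are at most $2^{(h+\eta)m}$ typical strings of length $m$. By the Shannon-McMillan-Breiman theorem, there is an $m_0$ such that, with probability at least $1-\eta^2$, the block $X_{1:m}$ is typical for all $m\ge m_0$. A position $i$ is \emph{regular} if $X_{i:i+m-1}$ is typical for all $m\ge m_0$. By the ergodic theorem, almost surely and for large $n$, at most $2\eta^2n$ of the positions $1,\dots,n$ are irregular.

The following is a coding argument of the kind used by Ornstein and Weiss \cite{OrnsteinWeiss}.

\begin{lemma}
\label{lemCover}
Fix a decoding map. Almost surely the following holds. Suppose that, for each $n$, the set $J_n\subset\{1,\dots,n\}$ is a union of $o(n)$ disjoint intervals, and that the map restores the letters on $J_n$ from these intervals, the other letters of $X_{1:n}$, and a binary string $z_n$. Then $\abs{z_n}\ge h\abs{J_n}-o(n)$.
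\end{lemma}
\begin{proof}
Split each gap between the intervals just before its first regular position, if it has one. Spell out the first part letter by letter. Spell out the second part as well if it is shorter than $m_0$, and otherwise give its index among the typical strings. The $o(n)$ endpoints and splitting points take $o(n)$ bits. Appending $z_n$, we obtain a description of $X_{1:n}$ with at most
\[
(h+\eta)(n-\abs{J_n})+2\eta^2n\lceil\log D\rceil+\abs{z_n}+o(n)
\]
bits. At most $2^{(h-\eta)n+1}$ strings have a description shorter than $(h-\eta)n$. Those among them with probability at most $2^{-(h-\eta/2)n}$ have a total probability that is summable in $n$. By the Borel-Cantelli lemma and the Shannon-McMillan-Breiman theorem, the description of $X_{1:n}$ eventually has at least $(h-\eta)n$ bits. Compare the two bounds and let $\eta\to0$ along a sequence.
\end{proof}

\section{Estimates for Zipfian texts}
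\label{appTypical}

\begin{lemma}
\label{lemCount}
Let $\xi$ be a sum of finitely many indicators adapted to a filtration, and let $\bar\xi$ be the sum of their conditional probabilities given the past. For $z>0$, with probability at least $1-2\exp(-z)$, we have $\xi\le2\bar\xi+2z$ and $\bar\xi\le2\xi+2z$.
\end{lemma}
\begin{proof}
An indicator $I$ with conditional probability $p$ satisfies $\E(2^I|\text{past})\le\exp(p)$ and $\E(2^{-I}|\text{past})\le\exp(-p/2)$. Hence $2^\xi\exp(-\bar\xi)$ and $2^{-\xi}\exp(\bar\xi/2)$ have expectations at most one. Apply Markov's inequality.
\end{proof}

\begin{lemma}
\label{lemTypical}
For a Zipfian text, almost surely and for large $n$:
\begin{itemize}
\item[(i)] the words $W_1,\dots,W_n$ have lengths $O(\log n)$ and take $O(n^\beta)$ different values;
\item[(ii)] $X_{1:n}$ contains at least $cn$ complete true words, and each $w_k$ with $k\le n^\beta(\log n)^{-2}$ occurs among them at least $cnk^{-1/\beta}$ times;
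\item[(iii)] $\mathbf L=O((\log n)^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
By (a), $\sum_{k>s}p_k\le Cs^{1-1/\beta}$. A union bound shows that the indices of $W_1,\dots,W_n$ are at most $n^C$, so their lengths are at most some $\mu=O(\log n)$. By Lemma \ref{lemCount}, only $O(n^\beta)$ of these indices exceed $n^\beta$. This proves (i).

Since $\E\abs{W_1}<\infty$, the first claim of (ii) is the law of large numbers. The second follows from Lemma \ref{lemCount} with $z=3\log n$, because the expected counts are at least $c(\log n)^2$.

For (iii), let $\abs{W_0}\le s<t$. Given $X_{1:t}$, the equality $X_{t+1:t+k}=X_{s+1:s+k}$ prescribes the next $k$ letters. If the words involved have lengths at most $\mu$, it prescribes at least $k/\mu-2$ new true words. This has probability at most $(\max_jp_j)^{k/\mu-2}$. Take $k=\lceil C\mu\log n\rceil$ and a union bound over $s,t\le n$. The string $W_0$ can lengthen a repeat by at most $\abs{W_0}$ letters.
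\end{proof}

\end{document}
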